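# On the $K$-User Vector Broadcast Channel with Alternating CSIT and Alternating Topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The links of a wireless downlink differ in strength, and the identity of the strong links changes over time. The interaction between this topology and feedback has mostly been studied for two users. We study it for any number $K$ of users, with arbitrary link strengths, and with channel state information at the transmitter (CSIT) that alternates between perfect, delayed and absent.

We determine the sum generalized degrees of freedom (GDoF) exactly for an explicit family of user-symmetric statistics, for every $K$. For all other symmetric statistics we determine it within a factor that does not depend on $K$. The factor is $2$ under delayed CSIT, $15/11$ if the links are in addition on or off, and $11/2$ for arbitrary alternating CSIT. We also show that, for on/off links with delayed CSIT, the largest possible gain from coding across topologies is $\frac12\sqrt{1+\frac12+\dots+\frac1K}$, up to an additive $\frac12$. The main tool is a converse that couples all orderings of the users and is strictly stronger than the usual degraded-channel bound.

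## I. Introduction

In the multiple-input single-output broadcast channel (MISO BC), a transmitter with at least $K$ antennas serves $K$ single-antenna users. When the links are equally strong, the channel has $K$ degrees of freedom with perfect CSIT. With delayed CSIT it has $K/H_K$, where $H_K=1+\frac12+\dots+\frac1K$, by the scheme of Maddah-Ali and Tse (MAT) [1]. Alternation between feedback states was introduced for two users in [2]. Other $K$-user results, all for equal link strengths, concern mixed CSIT [3], alternating CSIT [4], and hybrid CSIT with linear codes [5].

Chen, Elia and Jafar [6] brought unequal and time-varying link strengths into this picture. For two users with delayed CSIT, whose links take turns having strength exponents $1$ and $\alpha$, they found the sum GDoF to be $1+\alpha/3$. Later GDoF studies of delayed CSIT, such as [7] and [8], also have two receivers. We know of no $K$-user characterization.

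We give one here. In its simplest form it states that, for symmetric statistics satisfying explicit linear conditions,
$$
d_\Sigma=\frac{K}{H_K}\sum_{k=1}^K\frac1k\,\mathbb E\Big[\big(A_k-\max_{i<k}A_i\big)^+\Big], \tag{1}
$$
where $A_k$ is the strength exponent of link $k$ and the empty maximum is $0$. This contains both $K/H_K$ and $1+\alpha/3$. Where the conditions fail, our results are approximations.

The converse builds on the degraded-channel argument of [1], in the entropy form used in [9]. That argument fixes an ordering of the users. We use a random ordering, and we exploit the fact that the same entropies appear in all orderings. Averaging over orderings is also used in caching converses [10].

The schemes combine the MAT phases with quantization of overheard signals [6], [11]. Their new feature is a division of labor: large topologies create side information, and small topologies use it. Coding across topologies was studied without CSIT in [12], and assigning some MAT phases to another resource, namely caches, appears in [13].

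## II. System model for the $K$-user topological BC

### A. Channel, topology, and feedback models

The transmitter has $M\ge K$ antennas. In slot $t$, user $k$ receives
$$
y_{k,t}=\rho^{A_{k,t}/2}\,\boldsymbol h_{k,t}^{\mathsf T}\boldsymbol x_t+u_{k,t},\qquad \|\boldsymbol x_t\|\le1 .
$$
All fading coefficients and noise samples are i.i.d. $\mathcal{CN}(0,1)$. The exponent $A_{k,t}\in[0,1]$ is the strength of the link.

The feedback state is $I_{k,t}\in\{P,D,N\}$. The transmitter learns $\boldsymbol h_{k,t}$ before slot $t$ in state $P$, after slot $t$ in state $D$, and never in state $N$. The receivers know the collection $\Omega$ of all fading vectors. The model of [6] is the case $K=2$ with exponents in $\{1,\alpha\}$.

### B. Problem statement: GDoF, feedback and topology statistics

The *state* $(A_{k,t},I_{k,t})_{k\le K}$ takes finitely many values. The state sequence is known to all nodes, and each state has a limiting frequency. We write $\mathbb E$ for averages under these frequencies. The messages $W_1,\dots,W_K$ are independent and uniform. The sum GDoF $d_\Sigma$ is the limit superior of the sum capacity divided by $\log\rho$, as $\rho\to\infty$.

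Our bounds depend on the following statistics. Let
$$
\bar P=\mathbb E\sum_{k:I_k=P}A_k,\qquad \bar D=\mathbb E\sum_{k:I_k=D}A_k .
$$
In each state, replace the exponents of the $P$ links by $0$ and sort the result as $a_1\ge\dots\ge a_K\ge a_{K+1}=0$. Put
$$
\ell_m=\mathbb E[a_m-a_{m+1}].
$$
Thus $\ell_m$ is the mean thickness of the power layer heard by exactly $m$ of the remaining links. Note that $\sum_m\ell_m\le1$.

The statistics are *symmetric* if the frequencies are invariant under permutations of the users. The topology is *on/off* if all exponents are $0$ or $1$. *Delayed CSIT* means that all links are always in state $D$, in which case $\bar D=\sum_m m\ell_m$.

### C. Conventions and structure

Entropy is written $\mathsf H$, and $H_0=0$. We write $S+k$ for $S\cup\{k\}$, and $[\cdot]$ for rounding to the nearest Gaussian integer. Terms $O(\cdot)$ have constants independent of $\rho$ and of the block length $n$. The values $0=z_0<z_1<\dots<z_L=1$ include every exponent that occurs.

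Section III states the outer bounds, and Sections IV and V give the main results. The appendices contain the proofs of the bounds and the schemes.

## III. Outer bounds

Both bounds hold for all statistics, symmetric or not, and for all codes. For integers $s,m\ge1$ let
$$
v_s(m)=\begin{cases}\dfrac{m\,(H_s-H_{m-1})}{s-m+1},& m\le s,\\[2mm] \dfrac{m+1}{s+1},& m>s.\end{cases}
$$

**Lemma 1.** *For every integer $s\ge1$,*
$$
d_\Sigma\le\bar P+\frac{s}{H_s}\sum_m\ell_m\,v_s(m).
$$

The second bound accounts for scarce feedback. For real $s\ge1$ let
$$
B(s)=\sum_m\ell_m\min(m,s),\qquad C(s)=\sum_m\ell_m\min(m,s)\ln\min(m,s).
$$

**Lemma 2.** *For every real $s\ge1$,*
$$
d_\Sigma\le\bar P+B(s)+\frac{\bar D-C(s)+\sqrt{\bar D\,B(s)}}{1+\ln s}.
$$

Both lemmas are proved in Section VII.

*Remark 1.* Lemma 1 does not follow from degraded channels taken one at a time. Let $K=3$, and let each pair of users be on, with the third off, for a third of the time. Lemma 1 with $s=2$ gives $d_\Sigma\le4/3$.

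Now give each user the outputs of the users that precede it. Assign the topology $\{1,3\}$ to user 1. Split $\{1,2\}$ in the ratio $3:4$ between users 1 and 2, and split $\{2,3\}$ in the ratio $2:5$ between users 2 and 3. Every user gets $10/21$. By symmetry, all six degraded channels support this same point, whose sum is $10/7>4/3$.

## IV. Many users over a fixed topology

We begin with a result that needs no symmetry.

**Proposition 1.** *Consider any sequence of statistics with $K\to\infty$, $\bar P=0$ and $\ln\bar D/\ln K\to1$. Then*
$$
d_\Sigma=(1+o(1))\,\bar D/\ln K .
$$

*Proof.* We have $B(s)\le s$. Also $(1+\ln s)B(s)-C(s)\le s$, because $\theta(1+\ln(s/\theta))\le s$ for $\theta\le s$. Lemma 2 therefore gives
$$
d_\Sigma\le\frac{s+\bar D+\sqrt{s\bar D}}{1+\ln s}.
$$
Take $s=\bar D/\ln\bar D$. The scheme is in Section VIII-E. ∎

For example, a fixed topology with delayed CSIT, whose exponents $\alpha_1,\dots,\alpha_K$ are bounded away from zero, has sum GDoF $(1+o(1))\sum_k\alpha_k/\ln K$.

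## V. Optimal sum GDoF for the BC with topological diversity

### A. Exact sum GDoF

Assume that not all $\ell_m$ vanish, and let $s$ be the largest $m$ with $\ell_m>0$. Define
$$
d^\star=\frac{s}{H_s}\sum_{m\le s}\ell_m\,\frac{m(H_s-H_{m-1})}{s-m+1},
$$
$$
\tau_j=\frac1j\Big(\frac{d^\star}{s}-\sum_{m\le\min(j,\,s-1)}\frac{m\,\ell_m}{s-m+1}\Big),\qquad 1\le j\le s,
$$
$$
b_j=\mathbb E\big[a_s\,\mathbf 1\{a_{j+1}=a_s,\text{ and every link with positive exponent is in state }D\}\big],\qquad 1\le j<s .
$$
Here $\tau_j$ is the signal space that the scheme needs for its $j$th phase, and $b_j$ is the space able to host that phase.

**Theorem 1.** *Let the statistics be symmetric, and suppose that in each state either all links or no links are in state $P$. If*
$$
\tau_s\ge0\qquad\text{and}\qquad \tau_1+\dots+\tau_j\le b_j\quad\text{for all }j<s, \tag{2}
$$
*then $d_\Sigma=\bar P+d^\star$.*

*Proof.* The converse is Lemma 1. The scheme is in Section VIII-B. ∎

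*Remark 2.* When all links are always in state $D$ with exponent $1$, we have $s=K$, $\tau_j=1/(jH_K)$ and $b_j=1$. All inequalities in (2) are then strict, so Theorem 1 covers a neighborhood of this point.

For $s=K$ and $\bar P=0$, the value $d^\star$ equals (1). Indeed, in a layer heard by a uniformly random $m$-set, user $k$ is the first member with probability $\binom{K-k}{m-1}/\binom Km$, and
$$
\sum_k\frac1k\binom{K-k}{m-1}=\binom K{m-1}(H_K-H_{m-1}).
$$

In the following examples CSIT is delayed.

*Example 1.* Let one link at a time have exponent $1$, and the others $\alpha>0$, symmetrically. Then $\tau_j=\alpha/(jH_K)$ and $b_j=\alpha$, so
$$
d_\Sigma=\alpha K/H_K+1-\alpha .
$$
For $K=2$ this is [6, Proposition 3].

*Example 2.* Let the links independently have exponent $1$ with probability $p$, and exponent $\alpha>0$ otherwise. Under (2),
$$
d_\Sigma=\frac K{H_K}\Big(\alpha+(1-\alpha)\sum_{k=1}^K\frac{p(1-p)^{k-1}}k\Big).
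$$
For $K=3$ and $p=1/2$, condition (2) holds when $\alpha\ge10/17$, and then $d_\Sigma=6(2+\alpha)/11$.

Condition (2) also holds for all large $K$ if $p=c/K$ with $c$ and $\alpha$ fixed. To see this, note that the sum in the definition of $\tau_j$ is at most $p/(1-p)$, so $\tau_j=(\alpha+o(1))/(jH_K)$ uniformly in $j$. Let $X$ be the number of strong links. Since $\sum_i\tau_i=\ell_K$, it suffices that $\sum_{i>j}\tau_i\ge\alpha\Pr(X>j)$. For $j\le\ln K$ the left side tends to $\alpha$, while $\Pr(X>0)\to1-e^{-c}$. For $j>\ln K$ the left side is at least $\tau_K$, while $\Pr(X>j)\le c^{j+1}/(j+1)!$ is smaller than any power of $1/K$.

*Example 3.* Let $K=3$. Half of the time all links are on, and otherwise a uniformly chosen pair is on. Then $\tau_1=b_1=\frac12$ and $\tau_2=\tau_3=0$, so $d_\Sigma=3/2$. Coding separately in each topology gives only $\frac12(\frac{18}{11}+\frac43)=\frac{49}{33}$.

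### B. Delayed CSIT and any symmetric topology

Under delayed CSIT define
$$
\Phi=\max\Big\{\sum_m\theta_m\,m\ell_m:\ 0\le\theta_m\le1,\ \ \sum_m\theta_m\,m\ell_m\,H_m\le\bar D\Big\}. \tag{3}
$$
This is a fractional knapsack problem. Serving a user in a layer heard by $m$ users has price $H_m$, and the budget is the total link strength, pooled over all topologies.

**Theorem 2.** *Under delayed CSIT, $d_\Sigma\le\Phi$ for all statistics. For symmetric statistics, $d_\Sigma\ge\Phi/2$. For symmetric on/off statistics, $d_\Sigma\ge\frac{11}{15}\Phi$, and if $\Phi>1$ then also*
$$
d_\Sigma\ge\frac{\ln\Phi}{1+\ln\Phi}\,\Phi .
$$

*Proof.* For $m\le s$, the mean of $1/m,\dots,1/s$ is at most $1/m$. Hence
$$
\frac{s(H_s-H_{m-1})}{s-m+1}\le H_s-H_{m-1}+\frac{m-1}m=1+H_s-H_m .
$$
For $m>s$ we have $s\,v_s(m)\le m$. So Lemma 1 gives, for every $s$,
$$
d_\Sigma\le\frac1{H_s}\Big(\bar D+\sum_{m<s}m\ell_m(H_s-H_m)\Big). \tag{4}
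$$
Problem (3) has a greedy optimizer, with $\theta_m=1$ below some $s$ and $\theta_m=0$ above it. Since $H_m\ge1$, this optimizer spends the whole budget:
$$
\sum_m\theta_m\,m\ell_m\,H_m=\bar D. \tag{5}
$$
For this $s$, the right side of (4) equals $\Phi$. The schemes are in Section VIII-C. ∎

In particular, $d_\Sigma/\Phi\to1$ for symmetric on/off topologies whenever $\Phi\to\infty$.

### C. The gain from coding across topologies

For on/off topologies with delayed CSIT, the best separate coding achieves $d_{\rm sep}=\sum_m\ell_m\,m/H_m$, by [1]. Let $G_K$ be the supremum of $d_\Sigma/d_{\rm sep}$ over all such statistics with $d_{\rm sep}>0$, symmetric or not.

**Proposition 2.** *For every $K\ge3$,*
$$
\tfrac12\sqrt{H_K}\ \le\ G_K\ \le\ \tfrac12\sqrt{H_K}+\tfrac12 .
$$

*Proof.* Let $\theta$ be the optimizer in (5). Using (5) and then the inequality of arithmetic and geometric means,
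$$
d_{\rm sep}\ge\sum_m\frac{\theta_mm\ell_m}{H_m}+\frac{\bar D-\Phi}{H_K}
=\sum_m\theta_mm\ell_m\Big(\frac1{H_m}+\frac{H_m-1}{H_K}\Big)
\ge\Phi\,\frac{2\sqrt{H_K}-1}{H_K}.
$$
By Theorem 2, $G_K\le H_K/(2\sqrt{H_K}-1)\le\frac12\sqrt{H_K}+\frac12$.

For the lower bound, let $m$ be the least integer with $H_m\ge\sqrt{H_K}$. Then $2\le m<K$. Take the symmetric statistics with only two topology sizes,
$$
\ell_m=c\,(K-m+1)/m,\qquad \ell_K=c\,H_{m-1},
$$
where $c$ normalizes their sum to one. Then $d^\star=cK$, with $\tau_j=c/j$ for $j<m$ and $\tau_j=0$ otherwise. Also $b_j=\ell_K$, so (2) holds and $d_\Sigma=cK$. On the other hand,
$$
d_{\rm sep}\le cK\Big(\frac1{H_m}+\frac{H_{m-1}}{H_K}\Big)\le\frac{2cK}{\sqrt{H_K}} .\qquad∎
$$

The gain is therefore unbounded, and two topology sizes suffice to attain it asymptotically.

### D. Any symmetric feedback and topology statistics

Let $s^*$ be the largest $s\in[1,K]$ with $C(s)\le\bar D$, and put $\Psi=B(s^*)$.

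**Theorem 3.** *For all symmetric statistics,*
$$
\max\big(\bar P,\ \tfrac13\Psi\big)\ \le\ d_\Sigma\ \le\ \bar P+\tfrac32\Psi .
$$
*The two sides differ by a factor of at most $11/2$. The upper bound holds without symmetry.*

*Proof.* If $s^*=K$, then $\bar P+\Psi=\mathbb E\sum_kA_k$, which is the sum of the single-user bounds. Otherwise $\bar D=C(s^*)\le\Psi\ln s^*$ by continuity. Lemma 2 then gives
$$
d_\Sigma\le\bar P+\Psi\Big(1+\frac{\sqrt{\ln s^*}}{1+\ln s^*}\Big)\le\bar P+\tfrac32\Psi .
$$
The schemes are in Section VIII-D. ∎

*Remark 3.* Up to a constant factor, delayed feedback matters only through the single number $\bar D$. It does not matter whether it comes from many weak links or a few strong ones, nor in which topologies it is sent.

## VI. Conclusions

For any number of statistically symmetric users, the sum GDoF is now known exactly under (2), and within a universal factor otherwise. Layers heard by few users are best spent on delivery, and layers heard by many users on creating side information. The exact value outside (2) remains open, as does a constant-factor characterization for general asymmetric statistics.

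## VII. Appendix: Proof of the outer bounds

### A. An inequality common to both bounds

Fix a sequence of codes of length $n$ with vanishing error probability. We may take the encoders to be deterministic.

*Quantization.* Let $V_{k,t,l}=[\rho^{z_l/2}\boldsymbol h_{k,t}^{\mathsf T}\boldsymbol x_t]$ for $1\le l\le L$. Let $Y_k$ collect all $V_{k,t,l}$ with $z_l\le A_{k,t}$.

The difference between $y_{k,t}$ and its finest retained symbol (or $0$, if there is none) has bounded second moment. Comparing its differential entropy with that of the noise gives $I(W_k;y_k^n\mid Y_k,\Omega)=O(n)$. By Fano's inequality,
$$
nR_k\le I(W_k;Y_k\mid\Omega)+O(n). \tag{6}
$$
Each $V_{k,t,l}$ has entropy at most
$$
c_l=(z_l-z_{l-1})\log\rho+O(1)
$$
given the preceding level, and unconditionally if $l=1$. For $l>1$ this follows by counting lattice points, and for $l=1$ from the second moment.

*Merging.* For Lemma 2 only, we give all $N$ links of a slot one common fading vector, as in [6]. For each $k$, this preserves the joint law of the messages, the fed-back fading, the fading of user $k$, and $Y_k$. Any other fading vector is independent of these variables. So (6) is unchanged.

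*Pieces.* We split the symbols into pieces, ordered slot by slot. Within a slot, each retained symbol of a $P$ link comes first as a piece of its own, in increasing order of level. Then, for $l=1,\dots,L$, the retained level-$l$ symbols of all other links form one *shared* piece.

For a piece $e$ and a set $S$ of users, define:

- $O_S^e$, the symbols of $e$ seen by $S$;
- $\nu_e(S)$, their number, with merged symbols counted once;
- $U_S^e$, consisting of $\Omega$ and all symbols of earlier pieces seen by $S$;
- $c_e$, the constant $c_l$ for the level of $e$.

Put
$$
\phi_e(S)=\frac{\mathsf H(O_S^e\mid W_S,U_S^e)}{c_e\,\nu_e(S)}\in[0,1],
$$
with $\phi_e(S)=1$ if $\nu_e(S)=0$. We claim that for $k\notin S$,
$$
\mathsf H(O_{S+k}^e\mid W_S,U_{S+k}^e)\le c_e\,\nu_e(S+k)\,\phi_e(S). \tag{7}
$$

If $\nu_e(S)=0$, this follows from the definition of $c_e$. If $\nu_e(S+k)=\nu_e(S)$, it holds because conditioning reduces entropy.

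In the remaining case $e$ is shared. The symbols in $O^e_{S+k}$ then come from i.i.d. fading vectors on which $\boldsymbol x_1,\dots,\boldsymbol x_t$ do not depend, where $t$ is the slot of $e$. All their coarser levels belong to $U_{S+k}^e$. Permuting these vectors therefore permutes the symbols, while preserving the probability law and the information in $(W_S,U^e_{S+k})$. So all subsets of the symbols of a given size have the same conditional entropy, and Han's inequality [14] gives
$$
\frac{\mathsf H(O_{S+k}^e\mid W_S,U_{S+k}^e)}{\nu_e(S+k)}\le\frac{\mathsf H(O_S^e\mid W_S,U_{S+k}^e)}{\nu_e(S)}\le c_e\,\phi_e(S).
$$
This proves (7).

Conditioning the left side of (7) further on $W_k$ shows that **$\phi_e$ is nonincreasing under inclusion**. Moreover, independence of the messages gives $I(W_k;Y_k|\Omega)\le I(W_k;Y_{S+k}|W_S,\Omega)$. By (6), (7) and the chain rule,
$$
nR_k\le\sum_ec_e\,\nu_e(S+k)\,\big(\phi_e(S)-\phi_e(S+k)\big)+O(n) \tag{8}
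$$
for every $S$ not containing $k$.

*Random ordering.* Let $\xi_1,\dots,\xi_K$ be independent and uniform on $(0,1)$, and write $\mathsf E$ for expectation over them. Put $S(w)=\{k:\xi_k>w\}$. Let $g\ge0$ be nondecreasing, with $\bar g=\int_0^1g<\infty$.

Apply (8) with $S=S_k:=S(\xi_k)$, multiply by $g(\xi_k)$, sum over $k$, and take expectations. This gives
$$
n\,\bar g\sum_kR_k\le\sum_ec_e\,\mathsf E\,\Gamma_e+O(n), \tag{9}
$$
where
$$
\Gamma_e=\sum_kg(\xi_k)\,\nu_e(S_k+k)\,\big(\phi_e(S_k)-\phi_e(S_k+k)\big).
$$
The decrements of $\phi_e$ are nonnegative and sum to at most one. Hence
$$
\Gamma_e\le\max_k\,g(\xi_k)\,\nu_e(S_k+k). \tag{10}
$$

For a piece of the $P$ link of user $k$, (10) gives $\Gamma_e\le g(\xi_k)$. After (9) is divided by $n\bar g\log\rho$, these pieces contribute at most $\bar P$ in the limit. The shared pieces heard by exactly $m$ users have total weight $\sum c_e/(n\log\rho)\to\ell_m$, as $n\to\infty$ and then $\rho\to\infty$.

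It remains to bound $\mathsf E\Gamma_e$ for a shared piece heard by a set $T$ of $m\ge1$ users. We drop the index $e$.

### B. Proof of Lemma 1

Here no links are merged, so $\nu(S)=|S\cap T|$. Choose
$$
g(w)=g_s(w)=\sum_{i\ge0}\frac{w^i}{s+1+i}.
$$
For $m\le s$, partial fractions give
$$
\int_0^1 m\,w^{m-1}g_s(w)\,dw=\sum_{i\ge0}\frac m{(m+i)(s+1+i)}=v_s(m). \tag{11}
$$
In particular $\bar g=H_s/s$. It therefore suffices to prove $\mathsf E\Gamma\le v_s(m)$.

*The case $m\le s$.* Write $\psi=\nu\phi$. Then
$$
\nu(S+k)\big(\phi(S)-\phi(S+k)\big)=\mathbf 1\{k\in T\}\,\phi(S)-\big(\psi(S+k)-\psi(S)\big).
$$
Substitute $g(\xi_k)=g(0)+\int_0^{\xi_k}g'$ in the last term and telescope. Since $\psi(\emptyset)=0$ and $\psi\ge0$, we get
$$
\Gamma\le\sum_{k\in T}g(\xi_k)\,\phi(S_k)-\int_0^1g'(w)\,\psi(S(w))\,dw .
$$
For $Q\subseteq T$ define
$$
\bar\phi_Q(w)=\mathsf E\,\phi\big(Q\cup(S(w)\setminus T)\big).
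$$
This function takes values in $[0,1]$. It is *nondecreasing* in $w$, because $S(w)$ shrinks as $w$ grows and $\phi$ is nonincreasing. This is where different orderings are coupled.

Taking expectations according to the value of $S(w)\cap T$ gives
$$
\mathsf E\Gamma\le\sum_{Q\subseteq T}\int_0^1\bar\phi_Q(w)\,f_{|Q|}(w)\,dw, \tag{12}
$$
where
$$
f_q(w)=(1-w)^q\,w^{m-q-1}\big((m-q)\,g(w)-q\,w\,g'(w)\big).
$$
By (11), the term $Q=\emptyset$ is at most $v_s(m)$. The term $Q=T$ is nonpositive, since $f_m\le0$. We show that the terms with $1\le q<m$ are also nonpositive.

First, we show that $\int_0^1f_q\le0$. Let $\beta_i=\int_0^1(1-w)^qw^{m-q-1+i}dw$, so that $\beta_{i+1}=\beta_i\,(m-q+i)/(m+1+i)$. Put
$$
\delta_i=\frac{m-q-qi}{m+1+i}\,\beta_i=(i+1)\beta_{i+1}-i\beta_i .
$$
Since $\beta_i=O(i^{-q-1})$, the series $\sum_i\delta_i$ telescopes to $0$. Expanding $g$,
$$
\int_0^1f_q=\sum_{i\ge0}\delta_i\,\frac{m+1+i}{s+1+i}.
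$$
The $\delta_i$ are first nonnegative and then negative. The multipliers are nondecreasing in $i$, because $m\le s$. The sum is therefore at most $0$.

Second, $wg'(w)/g(w)$ is the mean of $i$ under weights proportional to $w^i/(s+1+i)$. Its derivative in $\ln w$ is a variance, so it increases, from $0$ to $\infty$. Hence $f_q\ge0$ up to some point $w_0$, and $f_q\le0$ after it. As $\bar\phi_Q$ is nondecreasing and nonnegative,
$$
\int_0^1\bar\phi_Q\,f_q\le\bar\phi_Q(w_0)\int_0^1f_q\le0 .
$$
Thus (12) gives $\mathsf E\Gamma\le v_s(m)$.

*The case $m>s$.* Comparing coefficients, $g_s\le\frac{m+1}{s+1}g_m$. The quantity $\Gamma$ is linear in $g$ with nonnegative coefficients. The previous case, applied to $g_m$, gives
$$
\mathsf E\Gamma\le\frac{m+1}{s+1}\,v_m(m)=\frac{m+1}{s+1}.\qquad∎
$$

### C. Proof of Lemma 2

Merge the $N$ links, and choose $g(w)=\min(s,1/(1-w))$. The weights $\mu_k=g(\xi_k)$ satisfy $\Pr(\mu_k\ge y)=1/y$ for $1\le y\le s$, so $\bar g=1+\ln s$. This is the equal-revenue distribution of auction theory.

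Let $T_D$ be the set of $D$ links in $T$, with $f=|T_D|$. Put $\theta=\min(m,s)$ and
$$
Z_y=y\,|\{k\in T_D:\mu_k\ge y\}|,\qquad 1\le y\le\theta .
$$
By (10), $\Gamma\le\sup_{1\le y\le s}y\,\nu(\{k:\mu_k\ge y\})$. The $N$ links contribute at most one to $\nu$. For $y>\theta$, write $y=\theta+(y-\theta)$. We obtain
$$
\Gamma\le\theta+\sup_{1\le y\le\theta}Z_y+\sum_{k\in T}(\mu_k-\theta)^+ .
$$
The last sum has mean $m\ln(s/\theta)=\theta\ln(s/\theta)$.

The process $Z$ is a martingale with $Z_1=f$ and $\operatorname{Var}Z_\theta=f(\theta-1)$. The Dubins–Schwarz inequality [15] states that $\mathsf E\sup Z\le\mathsf EZ_\theta+\sqrt{\operatorname{Var}Z_\theta}$ for such a martingale. To verify it on a finite grid, note that the gap between the running maximum and $Z$ evolves as $G\mapsto(G-\Delta Z)^+$, so its second moment is at most $\operatorname{Var}Z_\theta$. Finer grids give the general case. Therefore
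$$
\mathsf E\Gamma\le\theta(1+\ln s)-\theta\ln\theta+f+\sqrt{f\theta}.
$$
Insert this in (9). The weighted sums of $\theta$, $\theta\ln\theta$ and $f$ tend to $B(s)$, $C(s)$ and $\bar D$. By Cauchy–Schwarz, that of $\sqrt{f\theta}$ is in the limit at most $\sqrt{\bar DB(s)}$. ∎

## VIII. Appendix: Schemes

### A. Building blocks

Zero-forcing to the $P$ links achieves $\bar P$. In all other schemes a user ignores the slots in which its link is in state $P$, so we treat those exponents as $0$.

*Order-$j$ traffic of size $q$* consists of a common message of GDoF $q/\binom Kj$ for every set of $j$ users. Order-1 traffic is the private data.

We split the slots of each state into classes, in any proportions. Each class has a *depth* $a\in\{z_0,\dots,z_L\}$. If $a>0$, it also has a *group* $J$, which must contain every user with $A_k>a$. In this class the transmitter sends
$$
\boldsymbol x=\frac1{L+1}\Big(\boldsymbol x^\circ+\sum_{l:\,z_l>a}\rho^{-z_{l-1}/2}\,x^{(l)}\,\boldsymbol e_1\Big),
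$$
where $\boldsymbol e_1$ is the first unit vector. The *base* symbols $\boldsymbol x^\circ$ come from a random codebook, uniform on the unit ball of $\mathbb C^M$, and are zero if $a=0$. The *multicast* symbols $x^{(l)}$ come from random codebooks, uniform on the unit disc, with separate codewords for each class.

**Multicast layers.** A user that has removed $\boldsymbol x^\circ$ can successively decode every $x^{(l)}$ with $z_l\le A_k$, at GDoF $z_l-z_{l-1}$. So under symmetric statistics and a symmetric choice of classes, multicast layers heard by $m$ users, of total mean thickness $\ell$, carry order-$j$ traffic of size $\ell$ for any $j\le m$. No feedback is used.

**Base signals.** Put $e_k=\min(A_k,a)$. The following is a digital form of the $j$th MAT phase.

**Lemma 3.** *Suppose that for every $j$-set $J$,*
$$
\mathbb E[e_i\,\mathbf 1\{\text{group}=J\}]\ge\frac{\sigma}{\binom Kj}\quad(i\in J),
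$$
$$
\mathbb E[e_k\,\mathbf 1\{\text{group}=J,\ I_k=D\}]=\frac{\omega}{(K-j)\binom Kj}\quad(k\notin J),
$$
*with $\omega=0$ if $j=K$. Then the base signals of these classes carry order-$j$ traffic of size $\sigma+\omega$, provided that order-$(j+1)$ traffic of size $\frac j{j+1}\omega$ is delivered later.*

*Proof.* Encode the message for $J$ into one base codeword spanning all slots with group $J$.

For each $k\notin J$ with $I_k=D$ and $A_k>0$, the transmitter afterwards computes $V_k=[\rho^{A_k/2}\boldsymbol h_k^{\mathsf T}\boldsymbol x]$. Here $A_k=e_k$, so $\mathsf H(V_k)\le e_k\log\rho+O(1)$. The transmitter compresses these symbols into a bit string $w_{J,k}$ of GDoF $\omega/((K-j)\binom Kj)$.

Since $\mathsf H(V_k|y_k)=O(1)$, a Slepian–Wolf message of $O(1)$ bits per slot lets user $k$ recover $w_{J,k}$ [14]. Sending these messages costs no GDoF.

Suppose that user $i\in J$ obtains all the strings $w_{J,k}$. After rescaling its own output, it holds in each slot the observations
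$$
\rho^{e_k/2}\,\boldsymbol h_k^{\mathsf T}\boldsymbol x^\circ/(L+1)+(\text{a term of bounded second moment}),
$$
for $k=i$ and for each $k$ above. The multicast symbols belong to the bounded term. There are at most $M$ observations. Their mutual information with $\boldsymbol x^\circ$, given the fading, is at least the differential entropy of the signal part minus that of the bounded part. This is at least $\sum_ke_k\log\rho-O(1)$. Averaging over the slots, user $i$ decodes at GDoF $(\sigma+\omega)/\binom Kj$.

Finally, consider a set $J'$ of $j+1$ users. The strings $w_{J'\setminus\{k\},k}$, $k\in J'$, have equal length after padding. Each member of $J'$ knows one of them and needs the other $j$. The $j$ XORs of consecutive strings give every member what it needs. Their total size over all $J'$ is
$$
\binom K{j+1}\,\frac{j\,\omega}{(K-j)\binom Kj}=\frac{j}{j+1}\,\omega .\qquad∎
$$

**Scheduling.** Assign each class to the *stage* given by the highest order it carries. Below, a class with a group of size $j$ never multicasts traffic of higher order, so it belongs to stage $j$. All order-$j$ traffic is therefore available to the transmitter after stage $j-1$.

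The users decode the stages in reverse. In each stage a user first decodes the base codewords of its groups, using the higher-order traffic already decoded. It then decodes the multicast layers that it hears.

To use every slot, divide time into many long blocks, and run stage $j$ of data batch $b$ in block $b+j$. The Slepian–Wolf messages are sent at the end. The loss at the two ends vanishes as the number of blocks grows.

**Lemma 4.** *Suppose that a collection of slots gives each user the same mean exponent in state $D$, and that these means sum to $\Delta$.*

*(i) If $qH_{m-1}\le\Delta$, the collection reduces private traffic of size $q$ to order-$m$ traffic of size at most $q/m$.*

*(ii) The collection can deliver private traffic of size $\Delta/H_K$ completely.*

*Proof.* Give phase $j$ a fraction $q/(j\Delta)$ of the collection's slots of each state. Use depth $1$, and split these slots equally among all groups of size $j$. Lemma 3 applies with
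$$
\sigma=\frac q{jK},\qquad\omega=\frac{(K-j)\,q}{jK}.
$$
So phase $j$ accepts traffic of size $\frac{(K-j+1)q}{jK}$, and it generates $\frac{(K-j)q}{(j+1)K}$, which is what phase $j+1$ accepts. Stop after phase $m-1$ for (i), and after phase $K$ for (ii). ∎

### B. Scheme achieving the optimal sum GDoF in Theorem 1

Use zero-forcing in the slots where all links are in state $P$. In every other slot take depth $a=a_s$, which is zero if fewer than $s$ links have positive exponent. The multicast layers are then exactly the layers heard by $m<s$ users. They carry order-$m$ traffic of size $\ell_m$.

A slot with $a>0$ has exactly $s$ active links. It is *eligible* for phase $j<s$ if all these links are in state $D$ and at most $j$ of them are stronger than $a$. The latter means $a_{j+1}=a_s$. Every slot with $a>0$ is eligible for phase $s$.

The eligible sets increase with $j$. Their mean depths are $b_j$ for $j<s$, and $\ell_s$ for $j=s$. The definitions give
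$$
\sum_{j\le s}\tau_j=\frac{H_s}s\,d^\star-\sum_{m<s}\ell_mv_s(m)=\ell_s .
$$
Since $j\tau_j$ is nonincreasing and $\tau_s\ge0$, all $\tau_j$ are nonnegative. By (2), we can assign the phases greedily and symmetrically to eligible slots, so that phase $j$ receives mean depth $\tau_j$.

In a slot of phase $j$, choose $J$ uniformly among the $j$-sets of active users that contain all users stronger than $a$. By symmetry, Lemma 3 applies with $\sigma=\tau_j$ and $\omega=(s-j)\tau_j$. The total room for order-$j$ traffic is therefore
$$
(s-j+1)\,\tau_j+\ell_j\mathbf 1\{j<s\}.
$$
For $j=1$ this equals $d^\star$. For $j\ge2$, the definition of $\tau_j$ shows that it equals $\frac{j-1}j(s-j+1)\tau_{j-1}$, which is exactly the traffic generated by phase $j-1$. Phase $s$ generates nothing. Hence private traffic of size $d^\star$ is delivered. ∎

### C. Schemes for Theorem 2

Let $\theta$ be the optimizer in (5). By Lemma 4(i), multicast thickness $\ell$ of order $m$ completes the delivery of private traffic $m\ell$. The cost is $m\ell H_{m-1}$ units of $D$-exponent, spent in other slots. The collections used below are symmetric, so Lemma 4 applies to them.

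*General exponents.* Use half of the slots of each state for multicast only, and take $\ell=\theta_m\ell_m/2$ for each $m$. By (5) the cost is at most $\bar D/2$, which the other half supplies. This achieves $\Phi/2$.

*On/off topologies.* For $0<\kappa\le1$, use a fraction $\kappa\theta_m$ of the slots with $m$ active links for multicast. The remaining slots supply $\bar D-\kappa\Phi$. So $\kappa\Phi$ is achievable if
$$
\kappa\sum_m\theta_m\,m\ell_m\,(1+H_{m-1})\le\bar D. \tag{13}
$$
We have $1+H_{m-1}\le\frac{15}{11}H_m$. This is equivalent to $4H_m+11/m\ge11$, and the left side attains its minimum $11$ at $m=3$. By (5), $\kappa=11/15$ satisfies (13).

Since $1+H_{m-1}\le1+H_m$, the choice $\kappa=\bar D/(\bar D+\Phi)$ also satisfies (13). Apply Jensen's inequality with the weights $\theta_mm\ell_m/\Phi$, using (5) and $H_m\ge\ln m$:
$$
\frac{\bar D}{\Phi}\ge\ln\frac{\Phi}{\sum_m\theta_m\ell_m}\ge\ln\Phi .
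$$
So for $\Phi>1$ this choice gives $\kappa\ge\ln\Phi/(1+\ln\Phi)$. ∎

### D. Schemes for Theorem 3

Zero-forcing gives $\bar P$. To achieve $\Psi/3$, use one third of the slots of each state for multicast. In a layer heard by $m$ users, time-share between the two integer orders nearest to $\theta=\min(m,s^*)$, so that the mean order is $\theta$.

By Lemma 4(i), this completes private traffic $B(s^*)/3$ at cost $\frac13\sum_m\ell_m\,\chi(\min(m,s^*))$. Here $\chi$ is the piecewise linear function with $\chi(j)=jH_{j-1}$ at the positive integers.

On $[j,j+1]$ the slope of $\chi$ is $1+H_j\le2+\ln j$, which is at most the slope of $2\theta\ln\theta$. Both functions vanish at $1$, so $\chi(\theta)\le2\theta\ln\theta$. The cost is thus at most $\frac23C(s^*)\le\frac23\bar D$, which the other two thirds of the slots supply. ∎

### E. Scheme for Proposition 1

Let $\bar D_k=\mathbb E[A_k\mathbf 1\{I_k=D\}]$ and $\delta=\bar D/(K\ln K)$. Split user $k$ into $\lfloor\bar D_k/\delta\rfloor$ virtual users. Give each of them its own fraction $\delta/\bar D_k$ of the slots of every state, and treat its link as off in all other slots.

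Each virtual user then has mean $D$-exponent $\delta$. Their number $K'$ lies between $K\ln K-K$ and $K\ln K$. At most $K\le M$ virtual links are active in any slot, so the proofs of Lemmas 3 and 4 apply to the $K'$ virtual users. Lemma 4(ii) gives
$$
d_\Sigma\ge\frac{K'\delta}{H_{K'}}=(1-o(1))\,\frac{\bar D}{\ln K}.\qquad∎
$$
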